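\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont,tikz}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\So}{\mathrm{S}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ws}{\mathrm{w}^{*}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cw}{\overline{\conv}^{\,\ws}}
\newcommand{\cspan}{\mathop{\overline{\spa}}}
\newcommand{\ice}{\mathord{\tikz[baseline=-1.2ex,scale=0.13]{
\draw (-1,0) -- (1,0); \draw (-1,0) arc (180:0:1);
\draw (-1,0) -- (0,-2); \draw (1,0) -- (0,-2);}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
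\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Order convergence beyond pervasive spaces: compactness, slices, and ice cream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the directed Archimedean ordered vector spaces whose order intervals are order pre-compact, and those in which, moreover, order convergence is topological on order intervals. Bilokopytov, Roelands, Tiersma, van der Walt, van Gaans and Wortel did this for pervasive spaces. In an order unit space, the first property holds exactly when every $\ws$-slice of the state space contains small convex combinations of $\ws$-slices, and the second exactly when the state space is generated by its $\ws$-denting points.

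For the ice cream space over a Banach space $F$, we replace the sufficient conditions of the same authors with necessary and sufficient ones. Order intervals are order pre-compact under every equivalent norm if and only if $F$ does not contain $\ell_1$, and order convergence is topological on them under every equivalent norm if and only if $F$ is Asplund. We also answer a question of these authors by constructing an order unit space with directed order compact intervals and no atoms.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Order convergence in an ordered vector space $E$ usually does not come from a topology, but its restriction to an order interval may behave much better. This paper is concerned with three forms of such good behavior:
\begin{itemize}
\item[(P)] order intervals are \emph{order pre-compact}: every order bounded net has an order Cauchy subnet;
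\item[(T)] order convergence is \emph{topological} on every order interval;
\item[(C)] order convergence has the \emph{Choquet property}: a net is order-null as soon as each of its subnets has an order-null subnet.
\end{itemize}

Avil\'es, Bilokopytov and Troitsky \cite{abt} proved that in an Archimedean vector lattice both (P) and (T) are equivalent to atomicity. Bilokopytov, Roelands, Tiersma, van der Walt, van Gaans and Wortel showed in \cite[Theorem~3.22]{src} that all three properties are equivalent to atomicity in every pervasive Archimedean space. They also examined the ice cream space $\ice(F)$, that is, $F\oplus\R$ with the cone $\{(f,r):\|f\|\le r\}$, which is not pervasive when $\dim F>1$. Suppose that $F^{*}$ is separable and that its weak and $\ws$-topologies agree on the unit sphere. Then, by \cite[Theorem~4.22]{src}, order convergence in $\ice(F)$ is bounded weak convergence, so that (P) and (T) hold, and order compactness of the intervals amounts to reflexivity of $F$. The examples in \cite[Section~4.5]{src} show that outside the pervasive class atomicity is neither necessary nor sufficient for (P), and no substitute for it is given there. Sets and operators which are compact for the directed variant of order convergence have since been studied in \cite{abgk}.

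Our first group of results supplies the substitute, for all directed Archimedean spaces. Theorem~\ref{prec} characterizes (P). Theorem~\ref{top} characterizes the conjunction of (P) and (T), and shows that (P) and (C) together imply (T). For order unit spaces the criteria become geometric (Theorem~\ref{ous}). Property (P) holds if and only if every $\ws$-slice of the state space contains convex combinations of $\ws$-slices of arbitrarily small diameter. Both (P) and (T) hold if and only if the state space is the $\ws$-closed convex hull of its $\ws$-denting points. In that case order convergence is bounded pointwise convergence at these points, which thus take over the role of the atoms.

The second group of results deals with $\ice(F)$ for an arbitrary Banach space $F$. Theorem~\ref{icemain} determines exactly when the intervals are order pre-compact, when they are order compact, and when order convergence is bounded weak convergence. It describes order convergence for every Asplund space $F$, and for spaces such as $\ell_\infty$, where the intervals turn out to be compact and metrizable although $F$ is not reflexive. Theorem~\ref{renorm} then characterizes three classes of Banach spaces by order convergence. Namely, $\ice(F)$ has (P) for every equivalent norm if and only if $F$ does not contain $\ell_1$; it has (T), or merely (C), for every equivalent norm if and only if $F$ is Asplund; and it has order compact intervals for every equivalent norm if and only if $F$ is reflexive. Ice cream spaces also show that
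\[
\mathrm{(T)}\Rightarrow\mathrm{(C)}\qquad\text{and}\qquad \mathrm{(P)}\ \&\ \mathrm{(C)}\Rightarrow\mathrm{(T)}
\]
account for all relations among the three properties. Lastly, \cite[Question~4.32]{src} asks whether a space with directed order compact intervals must contain an atom. Theorem~\ref{noatom} gives a negative answer.

Several of our tools come from Banach space theory. Small convex combinations of slices go back to Bourgain and are studied in \cite{ggms,dev}. Condition (iii) of Theorem~\ref{prec} is a topological analogue of the Bourgain property \cite{rs}, and Lemma~\ref{indep} is modeled on Rosenthal's independent sequences \cite{ros}. For spaces not containing $\ell_1$, the smallest norming subspace which appears in Theorem~\ref{icemain}, and its role in isometric duality, are known from the work of Godefroy and Kalton \cite{gk}. What we add is the equivalence of these geometric notions with properties of order convergence.

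Section~\ref{s2} contains the preliminaries. The general criteria are proved in Subsections~\ref{ss31} and~\ref{ss32} and specialized to order unit spaces in Subsection~\ref{ss33}. Section~\ref{s4} treats ice cream spaces, first for a fixed norm, then under renormings, and finally as a source of examples. The space without atoms is constructed in Section~\ref{s5}. We follow the notation of \cite{src}, including the symbol $\ice$.

\section{Order convergence}\label{s2}

\subsection{Terminology}

All vector spaces are real, nets are indexed by directed preordered sets, and $E$ is a nonzero directed Archimedean ordered vector space. A net $(f_\alpha)$ in $E$ is \emph{order-null} if there is $P\subseteq E$ with $\bigwedge P=0$ such that, for each $p\in P$, eventually $-p\le f_\alpha\le p$. If $P$ can be chosen downward directed, the net is \emph{directed order-null}. The net \emph{(directed) order converges} to $f$ if $(f_\alpha-f)$ is (directed) order-null, and it is \emph{order Cauchy} if the double net $(f_\alpha-f_\beta)$ is order-null. We call $E$ \emph{order complete} if all order Cauchy nets order converge. A set is \emph{(directed) order compact} if every net in it has a subnet which (directed) order converges to a point of the set.

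Order Cauchy nets are eventually order bounded, order intervals are order closed, and addition is order continuous \cite[Propositions~2.3 and~2.12]{src}. We say that (C) holds \emph{on $[-e,e]$} if the defining implication holds for the nets in this interval.

\begin{lemma}\label{local}
Each of \textup{(P)}, \textup{(T)} and \textup{(C)} holds in $E$ if and only if it holds on $[-e,e]$ for every $e>0$. If $E$ has an order unit, it suffices to take this unit for $e$. On each $[-e,e]$, \textup{(T)} implies \textup{(C)}.
\end{lemma}
\begin{proof}
Since $E$ is directed, every order bounded set lies in some $[-e,e]$. This settles (P) and (T), as well as (C) for eventually order bounded nets. If $(f_\alpha)$ is not eventually order bounded, then the pairs $(\alpha,e)$ with $e>0$ and $f_\alpha\notin[-e,e]$, in the product order, index a subnet which eventually stays outside every order interval, and so has no order-null subnet. The second claim follows by scaling. The third holds because a net which does not converge to a point of a topological space has a subnet avoiding some neighborhood of that point.
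\end{proof}

\subsection{Representation by continuous functions}

The following criterion is due to Bilokopytov and Troitsky \cite{bt}. We include the short proof.

\begin{lemma}\label{ck}
Let $\Omega$ be a compact Hausdorff space. A bounded net $(f_\alpha)$ in $\Co(\Omega)$ is order-null if and only if for every nonempty open $U\subseteq\Omega$ and $\eps>0$ there is a nonempty open $V\subseteq U$ such that eventually $\sup_V|f_\alpha|\le\eps$.
\end{lemma}
\begin{proof}
Necessity: Let $P$ be as in the definition. If all $p\in P$ were at least $\eps$ on $U$, Urysohn's lemma would give a nonzero positive lower bound for $P$. So we may take $V:=U\cap\{p<\eps\}$ for a suitable $p\in P$.

Sufficiency: Assume that $\|f_\alpha\|\le1$. For every $U$ and $\eps\in(0,1)$ take $V$ as in the statement, and a continuous $p\colon\Omega\to[\eps,1]$ which equals $1$ off $V$ and attains the value $\eps$ in $V$. Each such $p$ eventually dominates $|f_\alpha|$, and a continuous lower bound of all these functions cannot take a positive value.
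\end{proof}

For $e>0$ let $E_e:=\bigcup_{n}[-ne,ne]$, equipped with the order unit norm, whose unit ball is $[-e,e]$. By a \emph{model} for $e$ we mean a compact Hausdorff space $\Omega$ together with a linear order embedding $E_e\subseteq\Co(\Omega)$ such that $e=\1$, and such that a bounded net in $E_e$ is order-null in $E$ if and only if it is order-null in $\Co(\Omega)$. The embedding is automatically isometric.

Models always exist. Indeed, by \cite[Proposition~2.19]{src} order convergence in $E$ is inherited from the Dedekind completion $E^\delta$. By Kakutani's theorem, the ideal generated by $e$ in $E^\delta$ can be identified with some $\Co(\Omega_e)$, so that $e=\1$. Suprema and infima of bounded subsets of $\Co(\Omega_e)$ are the same in this ideal as in $E^\delta$. Hence, for a bounded net, the condition $\bigwedge_\alpha\bigvee_{\beta\ge\alpha}|f_\beta|=0$ has the same meaning in both lattices, and $\Omega_e$ is a model. If $e$ is an order unit of $E$, then the $\ws$-closure of the set of pure states is another model \cite[Proposition~4.19(i)]{src}.

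\section{Directed Archimedean ordered vector spaces}\label{s3}

In this section we fix $e>0$ and a model $\Omega$ for $e$, and put $B:=[-e,e]$. Norms, boundedness and the weak topology refer to $E_e$. The letters $U$ and $V$, with or without indices, denote nonempty open subsets of $\Omega$. We will often use the fact that bounded subsets of a normed space are totally bounded in the weak topology.

\subsection{Criteria for order pre-compactness}\label{ss31}

Let $\delta_x\in E_e^{*}$ be the evaluation at $x\in\Omega$, let $\delta(V):=\{\delta_x:x\in V\}$, and let $\osc(f,V):=\sup_Vf-\inf_Vf$. A \emph{combination over $U$} is a set $C=\sum_{i=1}^n\lambda_i\delta(V_i)$, where $V_i\subseteq U$, $\lambda_i>0$ and $\sum_i\lambda_i=1$. Its diameter is
\begin{equation}\label{diam}
\diam C=\sup_{f\in B}\sum_{i=1}^n\lambda_i\osc(f,V_i).
\end{equation}
A large diameter only provides a function which oscillates on average. The next lemma provides functions which oscillate on all the sets at once.

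\begin{lemma}\label{indep}
Assume that every combination over $U$ has diameter greater than $4\eps>0$. Then for any $V_1,\dots,V_n\subseteq U$ there is a sequence $(f_k)$ in $B$ such that the set
\[
W_{i,\sigma}:=\{(x,y)\in V_i\times V_i:\ \sigma_k(f_k(x)-f_k(y))>\eps\text{ for }k=1,\dots,m\}
\]
is nonempty for all $i\le n$, $m\ge0$ and $\sigma\in\{-1,1\}^m$.
\end{lemma}
\begin{proof}
We first claim that, for any nonempty open $W_1,\dots,W_N\subseteq U\times U$, there are $f\in B$ and $(x_j,y_j)\in W_j$ such that $f(x_j)-f(y_j)>\eps$ for all $j$.

For a vector $\lambda$ of $N$ positive rationals with sum $1$, let
\[
G_\lambda:=\Big\{(x_j,y_j)_{j\le N}\in\prod_jW_j:\ \Big\|\sum_j\lambda_j(\delta_{x_j}-\delta_{y_j})\Big\|>2\eps\Big\}.
\]
This set is open, since the norm in question is a supremum of continuous functions. To see that it is dense, take a box $\prod_j(U_j\times U_j')\subseteq\prod_jW_j$ and fix $y_j\in U_j'$. The combination $\sum_j\lambda_j\delta(U_j)$ has diameter greater than $4\eps$, so it is not contained in the closed ball of radius $2\eps$ about $\sum_j\lambda_j\delta_{y_j}$. Thus $G_\lambda$ meets the box.

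The space $\prod_jW_j$ is locally compact Hausdorff, and so by Baire's theorem some point $(x_j,y_j)_{j\le N}$ lies in every $G_\lambda$. All elements of the polytope $Q:=\conv\{\delta_{x_j}-\delta_{y_j}:j\le N\}$ then have norm at least $2\eps$. Separating $Q$ from the $\ws$-compact convex set $\eps\Ba_{E_e^{*}}$, we get $f\in E_e$ of norm one with $\min_Qf>\eps$. This proves the claim.

We now proceed by induction on $m$, the case $m=0$ being trivial. Given $f_1,\dots,f_m$, let $f_{m+1}$ be obtained by applying the claim to all the sets $W_{i,\sigma}$ with $i\le n$ and $\sigma\in\{-1,1\}^m$. Then every $W_{i,(\sigma,1)}$ is nonempty. So is $W_{i,(\sigma,-1)}$, because it is the image of $W_{i,(-\sigma,1)}$ under $(x,y)\mapsto(y,x)$.
\end{proof}

Let $R$ be the set of all $\varphi\in E_e^{*}$ such that every norm neighborhood of $\varphi$ contains a combination over $\Omega$. We call its elements \emph{regular states}. They correspond to the points of small combinations of slices in the theory of strong regularity \cite{ggms}.

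\begin{theorem}\label{prec}
The following conditions are equivalent:
\begin{enumerate}
\item $[-e,e]$ is order pre-compact;
\item Every weakly null net in $[-e,e]$ has an order-null subnet;
\item For every $U$ and $\eps>0$ there are $V_1,\dots,V_n\subseteq U$ such that $\min_i\osc(f,V_i)\le\eps$ for all $f\in[-e,e]$;
\item Over every $U$ there are combinations of arbitrarily small diameter.
\end{enumerate}
In this case the norm-closed convex hull of every $\delta(V)$ meets $R$. Moreover, a bounded net in $E_e$ converges to zero pointwise on $R$ if and only if each of its subnets has an order-null subnet.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): A weakly null net in $B$ has an order Cauchy subnet $(f_\alpha)$. Given $U$ and $\eps$, Lemma~\ref{ck} yields $V\subseteq U$ and $\alpha_0$ with $|f_\alpha-f_\beta|\le\eps$ on $V$ for $\alpha,\beta\ge\alpha_0$. Taking the pointwise limit in $\beta$, we get $|f_\alpha|\le\eps$ on $V$ for $\alpha\ge\alpha_0$. Hence $(f_\alpha)$ is order-null.

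(ii)$\Rightarrow$(iv): If (iv) fails, some $U$ and $\eps$ satisfy the hypothesis of Lemma~\ref{indep}. Let $\mathcal V$ be a finite family of nonempty open subsets of $U$, let $(f_k)$ be the corresponding sequence, and let $O$ be a weak neighborhood of zero. There are $k\ne l$ such that $g_{\mathcal V,O}:=\frac12(f_k-f_l)$ belongs to $B\cap O$. Choosing $\sigma_k=1$ and $\sigma_l=-1$ shows that $\osc(g_{\mathcal V,O},V)>\eps$ for all $V\in\mathcal V$. The net $(g_{\mathcal V,O})$ is weakly null, while for each $V\subseteq U$ we eventually have $\sup_V|g_{\mathcal V,O}|>\eps/2$. By Lemma~\ref{ck}, none of its subnets is order-null.

(iv)$\Rightarrow$(iii) follows from \eqref{diam}.

(iii)$\Rightarrow$(i): It suffices to show that every universal net $(f_\alpha)$ in $B$ is order Cauchy. Given $U$ and $\eps$, the finitely many sets $\{f\in B:\osc(f,V_i)\le\eps\}$ cover $B$, so the net is eventually in one of them, say the $i$-th. Fix $x\in V_i$. The bounded universal net $(f_\alpha(x))$ converges, and therefore eventually $|f_\alpha-f_\beta|\le3\eps$ on $V_i$. Now apply Lemma~\ref{ck}.

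Assume that these conditions hold, and let $C_1:=\delta(V)$. Given $C_k=\sum_i\lambda_i\delta(V_i)$, choose combinations $D_i$ over $V_i$ of diameter at most $1/k$. Then $C_{k+1}:=\sum_i\lambda_iD_i$ is a combination of diameter at most $1/k$, contained in $\conv C_k$. The norm-closed convex hulls of the sets $C_k$ thus decrease to a single point of the Banach space $E_e^{*}$, and this point is a regular state.

Next, let $(f_\alpha)\subseteq B$ be order-null and let $\varphi\in R$. Take a combination $\sum_i\lambda_i\delta(V_i)$ inside the $\eps$-ball about $\varphi$. By Lemma~\ref{ck} there are $x_i\in V_i$ with $\limsup|f_\alpha(x_i)|\le\eps$, whence $\limsup|\varphi(f_\alpha)|\le2\eps$. Thus $\varphi(f_\alpha)\to0$. The same then holds for a bounded net each of whose subnets has an order-null subnet.

Conversely, consider a bounded net which tends to zero on $R$. Each of its subnets has an order Cauchy subnet $(f_\alpha)$, and we show that the latter is order-null. Given $U$ and $\eps$, take $V\subseteq U$ and $\alpha_0$ with $|f_\alpha-f_{\alpha_0}|\le\eps$ on $V$ for $\alpha\ge\alpha_0$. Shrink $V$ so that $\osc(f_{\alpha_0},V)\le\eps$; then $\osc(f_\alpha,V)\le3\eps$ for $\alpha\ge\alpha_0$. If $\varphi\in R$ lies in the closed convex hull of $\delta(V)$, it follows that $|f_\alpha(x)-\varphi(f_\alpha)|\le3\eps$ for $x\in V$ and $\alpha\ge\alpha_0$. Hence eventually $|f_\alpha|\le4\eps$ on $V$.
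\end{proof}

\begin{corollary}\label{nol1}
If no sequence in $E_e$ is equivalent to the unit vector basis of $\ell_1$, then $[-e,e]$ is order pre-compact.
\end{corollary}
\begin{proof}
Otherwise condition (iv) fails, and we may apply Lemma~\ref{indep} with $V_1=U$. Given scalars $a_1,\dots,a_m$, choose $\sigma$ with $\sigma_ka_k=|a_k|$. Evaluation at a pair in $W_{1,\sigma}$ gives $2\|\sum_ka_kf_k\|\ge\eps\sum_k|a_k|$, a contradiction.
\end{proof}

\subsection{Criteria for pre-compact topological convergence}\label{ss32}

Let $D$ be the set of points of $\Omega$ at which the family $B$ is equicontinuous. Equivalently, $x\in D$ if $x$ has open neighborhoods $V$ with $\diam\delta(V)$ arbitrarily small. Note that $\delta_x\in R$ for every $x\in D$.

\begin{theorem}\label{top}
The following conditions are equivalent:
\begin{enumerate}
\item \textup{(P)} and \textup{(T)} hold on $[-e,e]$;
\item \textup{(P)} and \textup{(C)} hold on $[-e,e]$;
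\item Every weakly null net in $[-e,e]$ is order-null;
\item $D$ is dense in $\Omega$.
\end{enumerate}
In this case order convergence on $[-e,e]$ is pointwise convergence on any dense subset of $D$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is contained in Lemma~\ref{local}, and (ii)$\Rightarrow$(iii) follows from condition (ii) of Theorem~\ref{prec}.

(iii)$\Rightarrow$(iv): Consider the pairs $(O,f)$, where $O$ is a weak neighborhood of zero and $f\in B\cap O$, directed by reverse inclusion of the first coordinate. The net $(O,f)\mapsto f$ is weakly null, hence order-null. So, given $U$ and $\eps$, there are $V\subseteq U$ and $O$ such that $|f|\le\eps$ on $V$ for all $f\in B\cap O$. Cover $B$ by finitely many sets $g_j+2O$ with $g_j\in B$, and shrink $V$ so that $\osc(g_j,V)\le\eps$ for all $j$. For each $f\in B$ there is $j$ with $\frac12(f-g_j)\in B\cap O$, and so $\osc(f,V)\le5\eps$. Thus, for each $\eps>0$, the union of all $V$ with $\diam\delta(V)\le5\eps$ is open and dense. By Baire's theorem $D$ is dense.

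(iv)$\Rightarrow$(i): Condition (iii) of Theorem~\ref{prec} holds with $n=1$, which gives (P). Let $D_0\subseteq D$ be dense. A bounded order-null net tends to zero on $R$, and hence on $D_0$. Conversely, let $(f_\alpha)\subseteq B$ tend to zero on $D_0$. Given $U$ and $\eps$, pick $x\in D_0\cap U$ and $V$ with $x\in V\subseteq U$ and $\diam\delta(V)\le\eps$. Eventually $|f_\alpha|\le2\eps$ on $V$, so the net is order-null. Applying this to nets of the form $\frac12(f_\alpha-f)$ proves the last claim, and with it (T).
\end{proof}

Together with Lemma~\ref{local}, the two theorems yield criteria in which no model is mentioned.

\begin{corollary}\label{global}
Let $E$ be a directed Archimedean ordered vector space.
\begin{enumerate}
\item $E$ has \textup{(P)} if and only if, for every $e>0$, each net in $[-e,e]$ which is weakly null in $E_e$ has an order-null subnet.
\item $E$ has \textup{(P)} and \textup{(T)} if and only if it has \textup{(P)} and \textup{(C)}, if and only if all such nets are themselves order-null.
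\end{enumerate}
\end{corollary}

\begin{remark}
Let us see why the two theorems merge when $E$ is pervasive. In that case $E_e$ is order dense in $\Co(\Omega_e)$ by \cite[Theorem~3.5]{src}. Suppose that $U\subseteq\Omega_e$ has no isolated points, and let $y_i\in V_i\subseteq U$ for $i\le n$. By \cite[Lemma~3.20]{src}, applied to the sets $V_i\setminus\{y_1,\dots,y_n\}$, some $f\in[0,e]$ vanishes at every $y_i$ and attains the value $1$ in every $V_i$. Thus condition (iii) of Theorem~\ref{prec} forces the isolated points to be dense, and these points belong to $D$. Both theorems therefore reduce to atomicity of $\Co(\Omega_e)$, in agreement with \cite[Theorem~3.22]{src}.
\qed\end{remark}

\subsection{Order unit spaces}\label{ss33}

Let now $e$ be an order unit of $E$. Let $K\subseteq E^{*}$ be the state space, and take for $\Omega$ the $\ws$-closure of $\ext K$, so that $\delta$ is the inclusion map. We regard the elements of $E$ as functions on $K$. A \emph{slice} of $K$ is a nonempty set of the form $\{g>r\}:=\{\varphi\in K:\varphi(g)>r\}$, where $g\in E$. A \emph{denting point} of $K$ is a point which lies in slices of arbitrarily small norm diameter; such a point is extreme. Thus both terms are meant in the $\ws$-sense. Every slice meets $\Omega$, and a set $M\subseteq K$ satisfies $\cw M=K$ if and only if it meets every slice. We say that $K$ has \emph{small combinations in every slice} if each slice contains convex combinations $\sum_{i=1}^n\lambda_iS_i$ of slices with arbitrarily small diameter.

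The next lemma is a form of the classical Asplund--Namioka--Bourgain argument, see \cite{bourgin}.

\begin{lemma}\label{slice}
\leavevmode
\begin{enumerate}
\item For every $U$ there is $g\in E$ with $\max_Kg=1$ and $g\le0$ on $\Omega\setminus U$.
\item If $S$ is a slice, $V\subseteq S\cap\Omega$ and $\eta>0$, then there is a slice $S'\subseteq S$ such that $S'\subseteq\cw V+\eta\Ba_{E^{*}}$.
\item A bounded net $(f_\alpha)$ is order-null if and only if, for every $\eps>0$, every slice contains a slice $S'$ such that eventually $\sup_{S'}|f_\alpha|\le\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): If $U=\Omega$, take $g=e$. Otherwise, $U$ contains an extreme point of $K$, which by Milman's theorem does not belong to $\cw(\Omega\setminus U)$. Separate the point from this set by an element of $E$, add a multiple of $e$, and rescale.

(ii): Let $S=\{h>r\}$. Shrinking $V$, we may assume that $h\ge r'$ on $V$ for some $r'>r$. Decreasing $\eta$, we may assume that $\eta\|h\|<r'-r$. It is then enough to find a slice contained in $\cw V+\eta\Ba_{E^{*}}$. This is trivial if $V=\Omega$. Otherwise, take $g$ as in (i) for $V$. Every $\varphi\in K$ can be written as $(1-t)\psi+t\chi$ with $\psi\in\cw V$, $\chi\in\cw(\Omega\setminus V)$ and $t\in[0,1]$. We have $\varphi(g)\le1-t$ and $\|\varphi-\psi\|\le2t$, so $S':=\{g>1-\eta/2\}$ will do.

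(iii): By Lemma~\ref{ck}, necessity follows from (ii). For sufficiency, given $U$, apply the hypothesis to the slice $\{g>0\}$ from (i) and let $V:=S'\cap\Omega$.
\end{proof}

Let $E^{\times}$ be the space of linear functionals on $E$ which tend to zero along order-null nets. Norm-null nets are order-null, and order-null nets are eventually bounded, so $E^\times$ is a norm-closed subspace of $E^{*}$. Below, $\cspan$ stands for the norm-closed span. A subspace $M$ of the dual of a normed space is \emph{norming} if $\|f\|=\sup_{\varphi\in\Ba_M}\varphi(f)$ for all $f$.

\begin{lemma}\label{span}
Let $M\subseteq E^\times$. If every net in $B$ which tends to zero pointwise on $M$ has an order-null subnet, then $E^\times=\cspan M$.
\end{lemma}
\begin{proof}
If $\psi\in E^\times\setminus\cspan M$, some $z\in\Ba_{E^{**}}$ vanishes on $M$ but not at $\psi$. By Goldstine's theorem there is a net in $B$ which $\ws$-converges to $z$. It has an order-null subnet, so $z(\psi)=0$, a contradiction.
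\end{proof}

\begin{theorem}\label{ous}
Let $(E,e)$ be an order unit space with state space $K$.
\begin{enumerate}
\item $E$ has \textup{(P)} if and only if $K$ has small combinations in every slice. In this case $E^\times=\cspan R$, and this subspace is norming.
\item If $E$ has \textup{(P)}, then its order intervals are order compact if and only if $E$ is order complete, if and only if the canonical isometry $E\to(E^\times)^{*}$ is onto.
\item $E$ has \textup{(P)} and \textup{(T)} if and only if $K$ is the $\ws$-closed convex hull of its denting points. In this case a net is order-null if and only if it is eventually bounded and tends to zero at every denting point, and $E^\times$ is the closed span of these points.
\item If $E$ has \textup{(P)} and \textup{(T)}, then its order intervals are order metrizable if and only if $E^\times$ is separable. This holds whenever $E$ is separable.
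\end{enumerate}
\end{theorem}
\begin{proof}
(i): Necessity: Let $S$ be a slice and $\eps>0$. By Theorem~\ref{prec} there is a combination $C=\sum_i\lambda_iV_i$ over $S\cap\Omega$ with $\diam C\le\eps$. Lemma~\ref{slice}(ii) gives slices $S_i\subseteq S$ such that
\begin{equation}\label{thick}
\sum_i\lambda_iS_i\subseteq\cw C+\eps\Ba_{E^{*}}.
\end{equation}
The left-hand side lies in $S$. Since the dual norm is convex and $\ws$-lower semicontinuous, its diameter is at most $3\eps$.

Sufficiency: Given $U$, take $g$ from Lemma~\ref{slice}(i), and a convex combination of slices $\sum_i\lambda_iS_i\subseteq\{g>\frac12\}$ of diameter at most $\eps$. Let $J$ be the set of those $i$ for which $S_i\subseteq\{g>0\}$, and let $\Lambda:=\sum_{i\in J}\lambda_i$. For $i\notin J$ the slice $S_i$ contains a point where $g\le0$, and $g\le1$ everywhere, so $\Lambda>\frac12$. Hence $\sum_{i\in J}\frac{\lambda_i}{\Lambda}(S_i\cap\Omega)$ is a combination over $U$ of diameter at most $2\eps$, and Theorem~\ref{prec} applies.

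The equality $E^\times=\cspan R$ follows from Theorem~\ref{prec} and Lemma~\ref{span}. A slice $\{h>r\}$ contains the closed convex hull of $\{h>r'\}\cap\Omega$, which is nonempty for some $r'>r$, and so it meets $R$. Therefore $\|f\|=\sup_{\varphi\in R}|\varphi(f)|$ for all $f\in E$.

(ii): Under (P), order completeness clearly implies order compactness of the intervals. Conversely, if the intervals are order compact, an order Cauchy net $(f_\alpha)$ has a subnet $(f_{\alpha_\beta})$ which order converges to some $f$. Writing $f_\alpha-f=(f_\alpha-f_{\alpha_\beta})+(f_{\alpha_\beta}-f)$, we see that the whole net order converges to $f$.

All intervals are order compact as soon as $B$ is. By the last claim of Theorem~\ref{prec}, $B$ is order compact if and only if it is $\sigma(E,E^\times)$-compact. By the bipolar theorem, the image of $B$ is $\ws$-dense in the unit ball of $(E^\times)^{*}$. Hence it is $\ws$-compact if and only if it is the whole ball.

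(iii): Denting points belong to $D$. If their $\ws$-closed convex hull is $K$, then they are dense in $\Omega$ by Milman's theorem, and Theorem~\ref{top} gives (P) and (T).

Conversely, assume that $D$ is dense, and fix $U$ and $\eps$. By Lemma~\ref{slice}(i) there is a slice $S$ with $S\cap\Omega\subseteq U$. Choose $V\subseteq S\cap\Omega$ of diameter at most $\eps$. By Lemma~\ref{slice}(ii), $S$ contains a slice of diameter at most $3\eps$, and this slice meets $U$. Thus the union of all slices of diameter at most $3\eps$ has a dense open trace on $\Omega$. By Baire's theorem the denting points are dense in $\Omega$, and so their $\ws$-closed convex hull is $K$. The remaining claims follow from Theorem~\ref{top} and Lemma~\ref{span}.

(iv): By (iii), order convergence on $B$ is given by $\sigma(E,E^\times)$, which is metrizable on $B$ if $E^\times$ is separable. Conversely, a countable base of neighborhoods of zero in $B$ can be described by a countable set $M\subseteq E^\times$, and Lemma~\ref{span} gives $E^\times=\cspan M$. If $E$ is separable, then $\Omega$ is compact and metrizable, and by Theorem~\ref{top} the same lemma applies to a countable dense set of denting points.
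\end{proof}

\begin{example}
Let $E$ be the space of bounded self-adjoint operators on a Hilbert space. For a unit vector $\xi$, let $p$ be the projection onto its span and $\omega_\xi$ the vector state. If a state $\varphi$ satisfies $\varphi(p)>1-\eta$, the Cauchy--Schwarz inequality gives $\|\varphi-\omega_\xi\|\le2\sqrt\eta+\eta$. So vector states are denting points, and they meet every slice. Hence order convergence in $E$ is bounded convergence in the weak operator topology.
\qed\end{example}

\section{Ice cream spaces}\label{s4}

Let $F$ be a nonzero Banach space. We recall from \cite[Propositions~4.9, 4.11 and~4.16]{src} that $\ice(F)$ is an order unit space with unit $(0,1)$ and norm $\|f\|+|r|$, that its states are the functionals $(\nu,1)$ with $\nu\in\Ba_{F^{*}}$, and that directed order convergence in it is norm convergence. We identify $K$ with $\Ba_{F^{*}}$. This preserves distances, convex combinations and the $\ws$-topology, and the slices become the sets
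\[
S(f,\eta):=\{\nu\in\Ba_{F^{*}}:\nu(f)>\|f\|-\eta\},\qquad f\in F,\ \eta>0.
\]

\subsection{Order convergence for a fixed norm}

\begin{theorem}\label{icemain}
Let $F$ be a Banach space and $E:=\ice(F)$.
\begin{enumerate}
\item $E$ has \textup{(P)} if and only if $\Ba_{F^{*}}$ has small combinations in every slice. In this case $F^{*}$ has a smallest closed norming subspace $N$, and $E^\times=N\oplus\R$. Moreover, $E$ is then order complete if and only if $F=N^{*}$ canonically, and its order and directed order convergences differ if and only if $\dim F=\infty$.
\item $E$ has \textup{(P)} and \textup{(T)} if and only if $\Ba_{F^{*}}$ is the $\ws$-closed convex hull of its denting points. In this case $N$ is the closed span of these points, and $(f_\alpha,r_\alpha)$ is order-null if and only if $r_\alpha\to0$ and $(f_\alpha)$ is eventually bounded and $\sigma(F,N)$-null. The order intervals are then order metrizable if and only if $N$ is separable.
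\item Order convergence in $E$ coincides with bounded weak convergence (weak convergence of eventually bounded nets) if and only if the condition in \textup{(ii)} holds and $F^{*}$ has no proper closed norming subspace.
\item The order intervals of $E$ are order compact if and only if $F$ is isometric to the dual of a Banach space $G$ such that every weak slice of $\Ba_G$ contains convex combinations of weak slices of arbitrarily small diameter. In this case $N=G$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): The equivalence is Theorem~\ref{ous}(i). The nonempty set $R\subseteq\Ba_{F^{*}}$ is symmetric, because $\nu\mapsto-\nu$ is an affine isometric $\ws$-homeomorphism of the ball. Therefore $E^\times=N\oplus\R$, where $N$ is the closed span of $R$ in $F^{*}$, and $N$ is norming. Let $M\subseteq F^{*}$ be any closed norming subspace. It meets every slice, and hence every convex combination of slices. As in \eqref{thick}, every norm neighborhood of a point of $R$ contains such a combination. Thus $R\subseteq M$ and $N\subseteq M$.

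The claim on completeness is Theorem~\ref{ous}(ii). If order convergence agrees with directed order convergence, i.e.\ with norm convergence, then (P) makes the unit ball totally bounded, so $\dim F<\infty$. If $\dim F<\infty$, then $N=F^{*}$, and order convergence implies weak, hence norm, convergence.

(ii) follows from (i) and parts (iii) and (iv) of Theorem~\ref{ous}.

(iii): Sufficiency follows from (ii). If the two convergences agree, then (P) and (T) hold by Theorem~\ref{top}, and $E^\times=E^{*}$, so that $N=F^{*}$.

(iv): Necessity: By (i), we have $F=N^{*}$. The weak slices of $\Ba_N$ are exactly the traces on $N$ of the slices of $\Ba_{F^{*}}$, and so $G:=N$ has the required property.

Sufficiency: Let $F=G^{*}$. By Goldstine's theorem, each slice of $\Ba_{F^{*}}$ lies in the $\ws$-closure of its trace on $G$. Given $S(f,\eta)$, take a convex combination of weak slices of $\Ba_G$ which lies in $S(f,\eta/2)$ and has diameter at most $\eps$. The corresponding combination of slices of $\Ba_{F^{*}}$ lies in its $\ws$-closure, and so it is contained in $S(f,\eta)$ and has diameter at most $\eps$. Thus (P) holds. Since $G$ is norming, $N\subseteq G$. Since $N$ separates the points of $G^{*}$, we get $N=G$. By (i), $E$ is order complete, and so its intervals are order compact.
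\end{proof}

Recall that $F$ is \emph{Asplund} if all its separable subspaces have separable duals. In this case $\Ba_{F^{*}}$ is the $\ws$-closed convex hull of its $\ws$-strongly exposed points, which are denting points; see \cite[Chapters~2 and~5]{phelps}. The next result contains \cite[Theorem~4.22]{src} and shows that separability is needed there only for metrizability.

\begin{corollary}\label{asplund}
If $F$ is Asplund, then $\ice(F)$ has \textup{(P)} and \textup{(T)}, and all conclusions of parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{icemain} hold. If the weak and $\ws$-topologies agree on $\So_{F^{*}}$, then $F$ is Asplund and $N=F^{*}$.
\end{corollary}
\begin{proof}
Only the second claim needs an argument, and it is standard (cf.\ \cite{ss}). By norm-preserving extension and $\ws$-compactness, the hypothesis passes to each closed subspace $Y$. If $Y$ is separable, then $\So_{Y^{*}}$ has a countable $\ws$-dense subset. This subset is weakly dense, so $Y^{*}$ is separable. Next, since $N$ is norming, $\So_N$ is $\ws$-dense in $\So_{F^{*}}$. Hence it is weakly dense there, and $N=F^{*}$.
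\end{proof}

\begin{example}
Let $F=G^{*}$, where $G$ has the Radon--Nikod\'ym property. Then $\Ba_G$ is the closed convex hull of its denting points \cite{bourgin}, and by Goldstine's theorem these are $\ws$-denting points of $\Ba_{F^{*}}$. By Theorem~\ref{icemain}, order convergence in $\ice(F)$ is bounded $\ws$-convergence, and order intervals are order compact. For instance, the order intervals of $\ice(\ell_\infty)$ are compact and metrizable.

For $F=c$, the coordinate functionals are denting points and span a proper norming subspace. So order convergence in $\ice(c)$ is bounded coordinatewise convergence. It differs from bounded weak convergence, even though $c^{*}$ is separable.
\qed\end{example}

\subsection{Order convergence under renormings}

We will use the following results. Let $\Delta:=\{0,1\}^{\N}$, and for a finite binary word $s$ of length $|s|$ let $\Delta_s\subseteq\Delta$ be the corresponding cylinder.
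\begin{itemize}
\item If $F$ contains $\ell_1$, then it has an equivalent norm for which all convex combinations of slices of $\Ba_{F^{*}}$ have diameter $2$ (Godefroy \cite[Theorem~II.4]{god} and Deville \cite{dev}; see also \cite[Theorem~2.1]{blr}).
\item If $Y$ is a separable Banach space with nonseparable dual, then there are a bounded operator $T\colon Y\to\Co(\Delta)$ and a bounded family $(u_s)$ in $Y$ such that $\|Tu_s-\1_{\Delta_s}\|_\infty\to0$ as $|s|\to\infty$ (Stegall \cite{ste}).
\item Every Banach space has an equivalent norm $\|\cdot\|_0$ with property $\beta$. This means that there are $\rho\in[0,1)$, unit vectors $h_i$ and unit functionals $\nu_i$ such that $\nu_i(h_i)=1$, $|\nu_j(h_i)|\le\rho$ for $j\ne i$, and $\|f\|_0=\sup_i|\nu_i(f)|$ for all $f$ (Partington \cite{par}).
\item Every non-reflexive Banach space has an equivalent norm under which it is not isometric to a dual space (Davis and Johnson \cite{dj}).
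\end{itemize}

Parts (i) and (iii) below follow by combining these results with what we have proved so far. Part (ii) requires a separate construction, since our criteria do not detect (T) or (C) in the absence of (P).

\begin{theorem}\label{renorm}
Let $F$ be a Banach space.
\begin{enumerate}
\item $F$ contains no isomorphic copy of $\ell_1$ if and only if $\ice(F)$ has \textup{(P)} for every equivalent norm on $F$.
\item $F$ is Asplund if and only if $\ice(F)$ has \textup{(T)} for every equivalent norm on $F$, if and only if $\ice(F)$ has \textup{(C)} for every equivalent norm on $F$.
\item $F$ is reflexive if and only if the order intervals of $\ice(F)$ are order compact for every equivalent norm on $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Necessity follows from Corollary~\ref{nol1}. Sufficiency follows from Theorem~\ref{icemain}(i) and the result of Godefroy and Deville.

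(iii): A reflexive space is Asplund and satisfies $N=F^{*}$ in every equivalent norm, which gives necessity. Sufficiency follows from Theorem~\ref{icemain}(iv) and the result of Davis and Johnson.

(ii): In view of Corollary~\ref{asplund} and Lemma~\ref{local}, it remains to renorm a non-Asplund space $F$ so that (C) fails.

\emph{The norm.} Apply Stegall's theorem to a separable subspace of $F$ with nonseparable dual. Let $\mu$ be the uniform product measure on $\Delta$. Since $L_\infty(\mu)$ is injective, $T$ extends to a bounded operator $T\colon F\to L_\infty(\mu)$. Let $\|\cdot\|_0$ have property $\beta$, and equip $F$ with the norm
\[
\|f\|:=\|f\|_0+\|Tf\|_\infty .
\]
Let $G_0$ be the open set of points near which $\|\cdot\|_0$ coincides with a bounded linear functional. This set is dense. Indeed, given $f$ and $\eta>0$, choose $i$ and a sign $\sigma$ with $\sigma\nu_i(f)>\|f\|_0-(1-\rho)\eta$. Then $g:=f+\sigma\eta h_i$ satisfies
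\[
\sigma\nu_i(g)>\|f\|_0+\rho\eta\ge\sup_{j\ne i}|\nu_j(g)|,
\]
and so $\|\cdot\|_0=\sigma\nu_i$ near $g$.

We will twice use the following choice. Given $f\in F$ and $\eta>0$, there are a sign $\sigma$, a measurable set $A$, and pairwise disjoint cylinders $\Delta_{s_1},\Delta_{s_2},\dots$ such that
\begin{equation}\label{choice}
\sigma Tf>\|Tf\|_\infty-\eta\ \text{ on }A,\qquad \mu(A\cap\Delta_{s_k})>0\ \text{ for all }k.
\end{equation}
The cylinders exist because each cylinder which meets $A$ in positive measure contains two disjoint such cylinders. Note that $|s_k|\to\infty$.

\emph{The net.} Let $\Gamma$ consist of the tuples $\gamma=(O,n,s,t)$, where $O$ is a weak neighborhood of zero in $F$, $n\in\N$, $|s|,|t|\ge n$, and $w_\gamma:=u_s-u_t\in O$. Direct $\Gamma$ by decreasing $O$ and increasing $n$. The net $(w_\gamma)$ is bounded and weakly null.

\emph{The net $(w_\gamma,0)$ is not order-null.} Consider any slice $S(f,\eta)$ and make the choice \eqref{choice}. Let $\nu\in F^{*}$ satisfy $\nu\le\|\cdot\|_0$ and $\nu(f)=\|f\|_0$. The functionals
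\[
\psi_k(g):=\nu(g)+\frac{\sigma}{\mu(A\cap\Delta_{s_k})}\int_{A\cap\Delta_{s_k}}Tg\,d\mu
\]
belong to $S(f,\eta)$. Since $(u_{s_k})$ is weakly totally bounded, for all $O$ and $n$ there are $k\ne l$ with $\gamma:=(O,n,s_k,s_l)\in\Gamma$. If $O$ is small and $n$ is large, then $|\nu(w_\gamma)|\le\frac14$, and $Tw_\gamma\ge\frac34$ on $\Delta_{s_k}$, so that $|\psi_k(w_\gamma)|\ge\frac12$. Thus there is no slice on which $|w_\gamma|$ is eventually bounded by $\frac14$, and Lemma~\ref{slice}(iii) applies.

\emph{Every subnet has an order-null subnet.} By compactness of $\Delta$, every subnet has a further subnet along which $\Delta_s$ and $\Delta_t$ shrink to points $a$ and $b$, in the sense that they are eventually contained in any given neighborhoods of these points. We work with this subnet. Along it, $Tw_\gamma\to0$ in the essential supremum norm outside each neighborhood of $\{a,b\}$.

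Let $G_1$ be the set of $g\in F$ for which there is a clopen $Z\supseteq\{a,b\}$ with $\|\1_ZTg\|_\infty<\|Tg\|_\infty$. It is clearly open. To see that it is dense, take $f$ and $\eta$ and make the choice \eqref{choice}. Pick $k$ such that $a,b\notin\Delta_{s_k}$ and $\|Tu_{s_k}-\1_{\Delta_{s_k}}\|_\infty\le\frac14$. For $g:=f+2\sigma\eta u_{s_k}$ we have, almost everywhere,
\[
\sigma Tg>\|Tf\|_\infty+\tfrac\eta2\ \text{ on }A\cap\Delta_{s_k},\qquad |Tg|\le\|Tf\|_\infty+\tfrac\eta2\ \text{ on }Z:=\Delta\setminus\Delta_{s_k}.
\]
Hence $g\in G_1$, while $\|g-f\|\le2\eta\sup_s\|u_s\|$.

Now fix a slice $S(f,\eta)$ and $\eps>0$. Choose $g\in G_0\cap G_1$ with $\|g-f\|<\eta/4$, and let $Z$ be as in the definition of $G_1$. Fix $\tau>0$ with $\tau\eps\le\eta/2$, so small that all the vectors $g\pm\tau w_\gamma$ lie in a neighborhood of $g$ on which $\|\cdot\|_0$ is linear, and satisfy $\|\1_ZT(g\pm\tau w_\gamma)\|_\infty\le\|Tg\|_\infty$. Since $(w_\gamma)$ is weakly null, $\|g\pm\tau w_\gamma\|_0\to\|g\|_0$. Since $Tw_\gamma\to0$ outside $Z$, also $\|T(g\pm\tau w_\gamma)\|_\infty\to\|Tg\|_\infty$. The slice $S(g,\tau\eps)$ is contained in $S(f,\eta)$, and each $\psi\in S(g,\tau\eps)$ satisfies
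\[
\pm\tau\psi(w_\gamma)\le\|g\pm\tau w_\gamma\|-\psi(g)<\|g\pm\tau w_\gamma\|-\|g\|+\tau\eps .
\]
So eventually $|w_\gamma|\le2\eps$ on $S(g,\tau\eps)$. By Lemma~\ref{slice}(iii), the subnet is order-null. Therefore (C) fails.
\end{proof}

\subsection{Independence of the three properties}

The implications (T)$\Rightarrow$(C) and (P)\,\&\,(C)$\Rightarrow$(T) leave five possible combinations of the three properties. The space $\ice(\ell_2)$ has all three. We now realize the other four combinations.

\begin{example}
The James tree space \cite{james} is separable, has a nonseparable dual, and does not contain $\ell_1$. By Theorem~\ref{renorm}, it has an equivalent norm whose ice cream space has (P), but neither (C) nor (T).
\qed\end{example}

\begin{example}
For $F=\Co[0,1]$ none of the properties holds. Here $\Omega$ consists of two copies of $[0,1]$, on which $(f,r)$ acts as $r+f$ and $r-f$. Condition (iii) of Theorem~\ref{prec} clearly fails. Let $(h_k)$ enumerate the tent functions of height one over the dyadic intervals. By Lemma~\ref{ck}, the sequence $(h_k,0)$ is not order-null. However, each of its subnets has a subnet along which the supports shrink to a point, and the latter is order-null.
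\qed\end{example}

\begin{example}
Let $F:=\ell_1(H)$, where $H$ is $\R$ or $\ell_2$, and let $t_m(f):=\sum_{n>m}\|f(n)\|$. The ball $\Ba_{F^{*}}$ is $\Ba_H^{\N}$ with the product of the weak topologies, and its set of extreme points is $\So_H^{\N}$. We claim that a bounded net $(f_\alpha,r_\alpha)$ is order-null if and only if
\begin{itemize}
\item[(a)] $\nu(f_\alpha)+r_\alpha\to0$ for every $\nu\in\So_H^{\N}$, and
\item[(b)] $\lim_m\limsup_\alpha t_m(f_\alpha)=0$.
\end{itemize}
Every nonempty open $V\subseteq\Omega$ contains, for some $m$, all extreme points with certain prescribed first $m$ coordinates. Hence $\osc((f,r),V)\ge2t_m(f)$, and so order-null nets satisfy (b). Further, the weak and norm neighborhoods in $\Ba_H$ of a point of $\So_H$ are the same. So for all $m$ and $\eps$, each $\nu\in\So_H^{\N}$ has a neighborhood whose elements $\psi$ satisfy
\[
|\psi(f)-\nu(f)|\le\eps\|f\|+2t_m(f)\qquad\text{for all }f\in F.
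\]
By this estimate and the density of $\So_H^{\N}$ in $\Omega$, in the presence of (b) the criterion of Lemma~\ref{ck} is equivalent to (a). This proves the claim.

If (a) fails, it fails along all subnets of some subnet. If (b) fails, there is $\eps>0$ such that the pairs $(\alpha,m)$ with $t_m(f_\alpha)>\eps$ index a subnet, and (b) fails along all its subnets because $t_m$ decreases in $m$. Thus $\ice(F)$ has (C).

For $H=\R$, changing signs in (a) shows that $r_\alpha\to0$ and $f_\alpha(n)\to0$ for all $n$, which together with (b) gives norm convergence. So \emph{order, directed order and norm convergence coincide on $\ice(\ell_1)$}. In particular, this space has (T) and (C), but not (P).

For $H=\ell_2$, let $v_{n,k}$ be the $k$-th basis vector of the $n$-th summand. For each $n$ the sequence $(v_{n,k},0)_k$ is order-null. If (T) held, then for each $n$ and each neighborhood $O$ of zero in the unit ball we could choose $k$ with $(v_{n,k},0)\in O$. This would produce an order-null net, indexed by $(O,n)$, which violates (b). Hence $\ice(\ell_1(\ell_2))$ has (C) but not (T), and by Corollary~\ref{global} it does not have (P).
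\qed\end{example}

For a fixed norm, we have characterized (T) and (C) only in the presence of (P). We leave the remaining case open.

\begin{question}
Which geometric conditions on $\Ba_{F^{*}}$ are equivalent to \textup{(T)} alone, and to \textup{(C)} alone, in $\ice(F)$?
\end{question}

\section{Directed order compactness without atoms}\label{s5}

Recall that $f>0$ is an \emph{atom} if $[0,f]\subseteq\R f$. A space with directed order pre-compact intervals and no atoms is given in \cite[Example~3.27]{src}, and a non-atomic space with directed order compact intervals in \cite[Example~4.47]{src}. We obtain compactness by the same device as these examples, namely a decreasing sequence whose terms are large outside finite sets. Atoms are excluded by a constraint which forces each positive element to spread over many coordinates.

\begin{theorem}\label{noatom}
There is a nonzero order unit space which has no atoms and whose order intervals are directed order compact.
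\end{theorem}
\begin{proof}
Let $I$ be a disjoint union of sets $I_n$, $n\in\N$, with $|I_n|=4^n$. For $f\in\ell_\infty(I)$ let $a_n(f)$ be the mean of $f$ over $I_n$, and let $b_n(f):=2a_{n+1}(f)-a_n(f)$. Let $X$ be the disjoint union of $I$ and $\N$, and extend $f$ to $X$ by giving it the value $b_n(f)$ at $n\in\N$. These extensions form a subspace $E$ of $\ell_\infty(X)$, which we order pointwise. It contains $\1$, and so it is an order unit space.

For $m\in\N$, let $q_m\in E$ be equal to $0$ on $I_n$ for $n\le m$, and to $1-2^{m-n}$ on $I_n$ for $n>m$. Then $b_n(q_m)=0$ for $n<m$ and $b_n(q_m)=1$ for $n\ge m$. Hence $(q_m)$ decreases to zero pointwise on $X$, and $q_m\ge\frac12$ outside a finite set $X_m$. The sequence $p_m:=4q_m+\frac1m\1$ therefore decreases and has infimum zero in $E$.

Every net in $[-\1,\1]$ has a subnet $(f_\alpha)$ which converges pointwise on $X$ to a function $f$ with $|f|\le1$. Each $b_n$ involves finitely many coordinates, so $f\in E$. For each $m$ we have $|f_\alpha-f|\le2\le p_m$ outside $X_m$, and eventually $|f_\alpha-f|\le\frac1m\le p_m$ on $X_m$. Thus $(f_\alpha)$ directed order converges to $f$. Since every order interval is a pointwise closed subset of a multiple of $[-\1,\1]$, all order intervals are directed order compact.

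Finally, let $f>0$ in $E$. Then $a_k(f)>0$ for some $k$. The inequalities $b_n(f)\ge0$ give $a_n(f)\ge2^{k-n}a_k(f)$ for $n\ge k$, and so
\[
\sum_{i\in I_n}f(i)=4^na_n(f)\ge2^{n+k}a_k(f)\longrightarrow\infty .
\]
As $f$ is bounded, some $I_n$ contains distinct points $i,j$ with $t:=\min\{f(i),f(j)\}>0$. All the means $a_l$ vanish on $h:=t(\1_{\{i\}}-\1_{\{j\}})$, so $h\in E$ and $f\pm h\ge0$. Since $h$ takes both signs, it is not a multiple of $f$. Hence $\frac12(f+h)\in[0,f]\setminus\R f$, and $f$ is not an atom.
\end{proof}

\begin{thebibliography}{ABGK26}

\bibitem[ABT23]{abt} A. Avil\'es, E. Bilokopytov and V. G. Troitsky, \emph{Atomicity of Boolean algebras and vector lattices in terms of order convergence}, arXiv:2311.15049.

\bibitem[ABGK26]{abgk} Y. Azouzi, M. A. Ben Amor, O. van Gaans and A. Kalauch, \emph{Pre-Riesz spaces as lattice-normed spaces and order compact operators}, arXiv:2612.13069.

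\bibitem[BLR14]{blr} J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca, \emph{Octahedral norms and convex combination of slices in Banach spaces}, J. Funct. Anal. \textbf{266} (2014), 2424--2435.

\bibitem[BRT+26]{src} E. Bilokopytov, M. Roelands, S. Tiersma, J. H. van der Walt, O. van Gaans and M. Wortel, \emph{Order convergence in ordered vector spaces: compactness, atoms, pervasiveness, and ice cream spaces}, arXiv:2610.16554.

\bibitem[BT22]{bt} E. Bilokopytov and V. G. Troitsky, \emph{Order and uo-convergence in spaces of continuous functions}, Topology Appl. \textbf{308} (2022), 107999.

\bibitem[Bou83]{bourgin} R. D. Bourgin, \emph{Geometric aspects of convex sets with the Radon--Nikod\'ym property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem[DJ73]{dj} W. J. Davis and W. B. Johnson, \emph{A renorming of nonreflexive Banach spaces}, Proc. Amer. Math. Soc. \textbf{37} (1973), 486--488.

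\bibitem[Dev88]{dev} R. Deville, \emph{A dual characterisation of the existence of small combinations of slices}, Bull. Austral. Math. Soc. \textbf{37} (1988), 113--120.

\bibitem[GGMS87]{ggms} N. Ghoussoub, G. Godefroy, B. Maurey and W. Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no.~378.

\bibitem[God89]{god} G. Godefroy, \emph{Metric characterization of first Baire class linear forms and octahedral norms}, Studia Math. \textbf{95} (1989), 1--15.

\bibitem[GK89]{gk} G. Godefroy and N. J. Kalton, \emph{The ball topology and its applications}, Contemp. Math. \textbf{85} (1989), 195--237.

\bibitem[Jam74]{james} R. C. James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80} (1974), 738--743.

\bibitem[Par82]{par} J. R. Partington, \emph{Norm attaining operators}, Israel J. Math. \textbf{43} (1982), 273--276.

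\bibitem[Phe93]{phelps} R. R. Phelps, \emph{Convex functions, monotone operators and differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.

\bibitem[RS85]{rs} L. H. Riddle and E. Saab, \emph{On functions that are universally Pettis integrable}, Illinois J. Math. \textbf{29} (1985), 509--531.

\bibitem[Ros74]{ros} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem[SS77]{ss} M. A. Smith and F. Sullivan, \emph{Extremely smooth Banach spaces}, in: Banach spaces of analytic functions, Lecture Notes in Math. 604, Springer, 1977, 125--137.

\bibitem[Ste75]{ste} C. Stegall, \emph{The Radon--Nikodym property in conjugate Banach spaces}, Trans. Amer. Math. Soc. \textbf{206} (1975), 213--223.

\end{thebibliography}
\end{document}
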